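\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Strongly quasidiagonal groups and decomposition rank]
{Finitely generated strongly quasidiagonal groups with nuclear dimension one and infinite decomposition rank}
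\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strong quasidiagonality and finite nuclear dimension do not imply finite decomposition rank, even for C*-algebras of finitely generated groups. We construct continuum many two-generated, residually finite, elementary amenable groups whose C*-algebras are strongly quasidiagonal, have nuclear dimension one and infinite decomposition rank, and are pairwise not stably isomorphic. This strengthens a recent theorem of Eckhardt. His examples have no faithful tracial state, whereas every nonzero quotient of ours has one. The main step produces a group whose C*-algebra is an extension of $C(\T)\oplus C(\T)$ by a simple ideal, with an unbounded trace on the ideal that detects an index.
\end{abstract}
\maketitle

\section{Introduction}
A separable C*-algebra of finite decomposition rank has finite nuclear dimension and is strongly quasidiagonal \cite[Theorem 5.3]{KW}. Eckhardt \cite{E26} recently showed that the converse fails. He found continuum many strongly quasidiagonal extensions of $C(\T)$ by stable simple AF-algebras that have nuclear dimension 1 and infinite decomposition rank. Tracial states vanish on stable ideals, so none of these is the C*-algebra of a discrete amenable group.

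For groups the evidence pointed the other way. Finitely generated virtually nilpotent groups have C*-algebras of finite decomposition rank \cite{EGM}. Virtually polycyclic groups and the lamplighter group have C*-algebras of finite nuclear dimension \cite{EW,HW}. Many of these have infinite decomposition rank, but this was shown by disproving strong quasidiagonality \cite{CDE,E15}. Strong quasidiagonality is in fact equivalent to finite decomposition rank for the groups $\Z^d\rtimes\Z$, and for wreath products of finitely generated virtually nilpotent groups \cite[Section 1]{EW}. We show that Eckhardt's phenomenon nevertheless occurs for groups.

\begin{thmx}[see Corollary \ref{cor:main}]
There are continuum many two-generated, residually finite, (locally finite)-by-$\Z$ groups whose C*-algebras are pairwise not stably isomorphic, are strongly quasidiagonal, and have nuclear dimension 1 and infinite decomposition rank. Every nonzero quotient of these C*-algebras has a faithful tracial state.
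\end{thmx}

Since the groups are amenable and residually finite, the algebras are also residually finite dimensional. The number of generators, the nuclear dimension and the Hirsch length (which is 1) are all as small as possible, because cyclic and locally finite groups, and all AF-algebras, give finite decomposition rank. Every larger finite nuclear dimension is also attained by a finitely generated example (Corollary \ref{cor:alld}).

The obstruction to finite decomposition rank is the comparison property from \cite{E26}, and the work lies in building a group that violates it. We start with a shift $u$ and an involution $s$ of a countable set, such that $usu^{-1}$ agrees with $s$ off a finite set but fixes more points there. This discrepancy is a Fredholm index, so the group they generate is not strongly quasidiagonal. We change the action infinitely often, keeping more relations each time. In the limit group the compact operators are replaced by a simple $\mathcal Z$-stable ideal, and the rescaled count of fixed points survives as an unbounded trace on it. Residual finiteness is arranged afterwards.

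Several ingredients have precedents. Zalesskii \cite{Z} used regular orbits to control ideals in group algebras of limits of alternating groups, and rescaled orbit counts for such limits appear in work of Thomas and Tucker-Drob \cite{TT}. Olshanskii, Osin and Sapir \cite{OOS} built (locally finite)-by-$\Z$ groups by successive approximation. The diagonal product in our last step goes back to B.~H.~Neumann \cite{N}. To get nuclear dimension exactly 1 we share colors between an ideal and its quotient, as was done by Brake and Winter \cite{BW}, Gardner and Tikuisis \cite{GT}, and Evington, Faurot and Schafhauser \cite{EFS}. Their theorems need a stable ideal, so we prove the estimate we need directly (Proposition \ref{prop:ext}).

Like those of \cite{E26}, our algebras have stable rank 2. We do not settle whether there is an example of stable rank 1, or one coming from a finitely presented group.

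\section{Results}
We first recall the obstruction.

\begin{definition}[{\cite[Definition 2.1]{E26}}]\label{def:comp}
A unital C*-algebra $A$ has $(d,1-t)$-\textbf{comparison} if for every contraction $x\in A$ there are contractions $z_{i,m}\in A$, for $0\le i\le d$ and $m\ge1$, with
\[
\sum_{i=0}^d z_{i,m}^*z_{i,m}\to 1-x^*x\qquad\text{and}\qquad \sum_{i=0}^d z_{i,m}z_{i,m}^*\to 1-xx^*.
\]
\end{definition}

This property holds if $\dr A\le d$, holds with $d=0$ if $A$ has stable rank 1, and passes to quotients \cite[Propositions 2.5 and 2.2, Lemma 2.3]{E26}.

We use two facts about quasidiagonality of separable C*-algebras. A faithful representation of a quasidiagonal C*-algebra is quasidiagonal if its range contains no nonzero compact operator \cite[Theorem 7.2.5]{BO}. A C*-algebra is strongly quasidiagonal if all of its irreducible representations are quasidiagonal \cite{H}.

\begin{proposition}\label{prop:ext}
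Let $E$ be a separable unital C*-algebra with an ideal $J$ such that $E/J\cong C(Y)$. If $\dr J\le d$ and $\dim Y\le d$, then $\dimnuc E\le d$.
\end{proposition}
\begin{proof}
Write $\dot x\in C(Y)$ for the image of $x\in E$. Fix a finite set $\mathcal F\subseteq E$ of contractions and $0<\ve<1$. Choose a finite partition of unity $(f_{ij})$ on $Y$, where $0\le i\le d$, open sets $U_{ij}\supseteq\supp f_{ij}$ that are disjoint for each fixed $i$, and points $y_{ij}$ with $|\dot x-\dot x(y_{ij})|\le\ve$ on $U_{ij}$ for all $x\in\mathcal F$.

Let $E_\infty=\ell^\infty(E)/c_0(E)$, with its ideal $J_\infty$. A quasicentral approximate unit $(v_n)$ of $J$ gives $r=(1-v_n)\in E_\infty\cap E'$ with $rJ=0$. Hence $\iota(f\otimes\dot x)=f(r)x$ defines a $*$-homomorphism $\iota:C_0((0,1]\times Y)\to E_\infty$. It maps $C_0((0,1)\times Y)$ into the separable algebra $D=C^*(E,r)\cap J_\infty$.

By \cite[Proposition 5.1]{KW}, the downward maps witnessing $\dr J\le d$ can be taken approximately multiplicative. A diagonal argument gives finite dimensional algebras $F_{i,n}$, cpc maps $\psi_{i,n}:J\to F_{i,n}$ and cpc order zero maps $\phi_{i,n}:F_{i,n}\to J$ with the following properties. Put $F_i=\prod_nF_{i,n}/\bigoplus_nF_{i,n}$. The induced maps $\psi_i:D\to F_i$ are $*$-homomorphisms, the induced map $\sum_i\phi_i:\bigoplus_iF_i\to J_\infty$ is cpc, and $\sum_i\phi_i\psi_i$ is the inclusion of $D$. Thus $(\psi_i(x))_i$ lies in the multiplicative domain of $\sum_i\phi_i$, so
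\begin{equation}\label{eq:mult}
\phi_i(b)x=\phi_i(b\psi_i(x))\qquad(b\in F_i,\ x\in D).
\end{equation}

Take continuous $\eta,\eta':[0,1]\to[0,1]$ such that $\eta$ is $1$ on $[0,\frac14]$ and $0$ on $[\frac12,1]$, while $\eta'$ is $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$. Put $e=\eta(r)$, $e'=\eta'(r)$ and $b_{ij}=\iota((1-\eta)\otimes f_{ij})$. Then
\begin{equation}\label{eq:split}
\Big\|x-\sum_{i=0}^d\Big(\phi_i\psi_i(ex)+\sum_j\dot x(y_{ij})b_{ij}\Big)\Big\|\le\ve\qquad(x\in\mathcal F).
\end{equation}
We approximate the $i$th summand using a single color. Fix $i$ and drop it from the notation.

Choose $\kappa_j,\tilde\kappa_j\in C_c((0,1)\times U_j)$ with values in $[0,1]$, such that $\kappa_j=1$ on $[\frac14,\frac34]\times\supp f_j$ and $\tilde\kappa_j\kappa_j=\kappa_j$. Put $k_j=\psi(\iota(\kappa_j))$. Lin's theorem \cite{L} says that two almost commuting self-adjoint contractive matrices are close to a commuting self-adjoint pair, uniformly in the dimension. So for each $j$ the pair $\psi(e),k_j$ lifts to commuting positive contractions in $\prod_n F_n$. The spectral projection of the second lift for $[\frac12,1]$ gives a projection $P_j\in F$ that commutes with $\psi(e)$ and satisfies
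\[
P_j\le 2k_j,\qquad 1-P_j\le2(1-k_j).
\]
The first inequality makes the $P_j$ orthogonal, and the second gives $P_j\psi(e'b_j)=\psi(e'b_j)$. Put
\[
P=\sum_jP_j,\qquad h=(1-P)\psi(e),\qquad a_j=b_j+\phi(P_j\psi(e)).
\]
Note that $0\le a_j\le(1-e)+e=1$. If $P'$ is $1-P$, or $P_l$ with $l\ne j$, then \eqref{eq:mult} gives
\[
\phi(P'\psi(e))b_j=\phi(P'\psi(e))e'b_j=\phi\big(\psi(e)P'P_j\psi(e'b_j)\big)=0.
\]
As $\phi$ has order zero, it follows that $\phi(h)$ and the $a_j$ are pairwise orthogonal.

Let $x\in\mathcal F$, $X=\psi(ex)$ and $Z=\sum_j\dot x(y_j)P_j\psi(e)$. The element $\sum_j\iota(\tilde\kappa_j)e(x-\dot x(y_j))$ has norm at most $\ve$. Apply $\psi$ and multiply by $P$ on either side to get $\|PX-Z\|\le\ve$ and $\|XP-Z\|\le\ve$. Hence $\|X-(1-P)X(1-P)-Z\|\le2\ve$.

Spectral projections of a positive lift of $h$ give a projection $Q=(Q_n)\in F$ with $Q\le\ve^{-2}h$ and $\|(1-Q)h^{1/2}\|\le\ve$. Then $Q\le 1-P$ and $\phi(Q)a_j=0$. Since $(1-P)X(1-P)=h^{1/2}\psi(e'x)h^{1/2}$, we obtain $\|X-QXQ-Z\|\le4\ve$. So our summand of \eqref{eq:split} is within $4\ve$ of
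\begin{equation}\label{eq:onecolor}
\phi(Q\psi(ex)Q)+\sum_j\dot x(y_j)a_j.
\end{equation}

Let $\phi_n'$ be the restriction of the order zero map $(\phi_n-\ve)_+$ to $Q_nF_nQ_n$. Its range is orthogonal to the hereditary subalgebra $C_n\subseteq E$ generated by $(\ve-\phi_n(Q_n))_+$. The $a_j$ lie in $\prod C_n/\bigoplus C_n$, so they lift to pairwise orthogonal positive contractions $a_{j,n}\in C_n$. With $e_n=\eta(1-v_n)$, consider the maps
\[
x\mapsto\big(Q_n\psi_n(e_n^{1/2}xe_n^{1/2})Q_n,\ (\dot x(y_j))_j\big),\qquad (b,(\lambda_j)_j)\mapsto\phi_n'(b)+\sum_j\lambda_ja_{j,n}.
\]
The first is cpc and the second is cpc order zero. In $E_\infty$ their composition is within $\ve$ of \eqref{eq:onecolor}. Summing over $i$ and taking $n$ large gives a $(d+1)$-colored approximation of $\mathcal F$ with error less than $(5d+7)\ve$.
\end{proof}

We turn to the groups. Let $\Gamma=\langle s,u\mid s^2\rangle$ and $s_i=u^isu^{-i}$. Put $\Lambda=\langle s_i:i\in\Z\rangle$ and, for $L\ge1$, $\Lambda_L=\langle s_i:|i|\le L\rangle$. Let $\Lambda^0\le\Lambda$ consist of the words of even length. Then $\Gamma^0=\Lambda^0\langle u\rangle=\langle s_0s_1,u\rangle$ has index two in $\Gamma$. We write $\Alt(\Omega)$ for the group of even, finitely supported permutations of a set $\Omega$.

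\begin{lemma}\label{lem:alt}
Let $\Omega$ be a $\Gamma$-set on which $\Gamma^0$ is transitive and $s_0s_1$ has finite support. Suppose that $h\in\Lambda^0$, $\omega\in\Omega$ and $m\in\Z$ satisfy
\[
h\omega=u\omega,\qquad \supp h\cap u^{-m}\supp h=\{\omega\},
\]
and that the $u$-orbit of $\omega$ has more than $|\supp s_0s_1|$ points. Then the image of $\Lambda^0$ contains $\Alt(\Omega)$.
\end{lemma}
\begin{proof}
The supports of $h$ and $h'=u^{-m}hu^m$ meet only in $\omega$, so $hh'h^{-1}h'^{-1}$ is a 3-cycle on $\{\omega,h\omega,h'\omega\}$. Join two points of $\Omega$ if some 3-cycle in the image of $\Lambda^0$ moves both. The group $\Gamma$ permutes the components of this graph. The component $C$ of $\omega$ contains $u\omega$, so it is $u$-invariant. It therefore contains a fixed point of $s_0s_1$, so it is $\Gamma^0$-invariant. Thus $C=\Omega$, and a family of 3-cycles that connects $\Omega$ generates $\Alt(\Omega)$.
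\end{proof}

Note that $\Gamma^0$ is transitive whenever $\Gamma$ is transitive and $s$ has a fixed point.

Call a point $x$ of a $\Gamma$-set $L$-\textbf{inert} if $s_ix=sx$ for all $|i|\le L$. The $L$-inert points form a $\Lambda_L$-invariant set on which $\Lambda_L\cap\Lambda^0$ acts trivially. Suppose a permutation $w$ commutes with $s$ and moves only $L$-inert points. Then $w$ commutes with $\Lambda_L$. By induction on $|i|$, \emph{replacing $u$ by $uw$ gives a new action of $\Gamma$ with the same $s_i$ for $|i|\le L$}. We call this \textbf{surgery} by $w$.

\begin{definition}\label{def:model}
A \textbf{model} is a $\Gamma$-set $\Omega$ such that
\begin{enumerate}
\item $u$ has finitely many orbits, called \textbf{lines}, and they are all infinite;
\item $s_0s_1$ has finite support;
\item for every $x$, the involution $s$ moves $u^jx$ for all large $j$;
\item every $\Gamma$-orbit contains a \textbf{left-paired} line, meaning the line of a point $y$ such that $s$ moves $u^{-j}y$ for all large $j$.
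\end{enumerate}
It is \textbf{full} if $s$ has a fixed point and the image of $\Lambda^0$ contains $\Alt(\Omega)$. Its \textbf{flux} is $\Tr_\Omega(s_1-s_0)$, where $\Tr_\Omega$ is the trace of a finite rank operator on $\ell^2(\Omega)$.
\end{definition}

\begin{example}\label{ex:base}
Let $\Omega_1=\Z\times\{1,2,3,4\}$ and $u(n,v)=(n+1,v)$. Let $s$ be the product of the transpositions
\begin{gather*}
(n,2)\leftrightarrow(n,3)\quad(n<0),\qquad (0,1)\leftrightarrow(1,1),\\
(n,1)\leftrightarrow(n,2)\quad\text{and}\quad(n,3)\leftrightarrow(n,4)\quad(n\ge3).
\end{gather*}
This is a transitive model of flux 2. For $\omega=(0,1)$, the element $(s_0s_1)^4$ acts as the 3-cycle $(\omega\ u\omega\ u^2\omega)$. So $\Omega_1$ is full by Lemma \ref{lem:alt}.
\end{example}

Fix $L$ and a model. All but finitely many points are $L$-inert, so $\Lambda_L$ has finite image. Words of odd length have infinite support, so parity is well defined on this image.

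Call $x$ \textbf{late} if $u^jx$ is $L$-inert for all $j\ge0$. Then $su^jx=u^jsx$ for $j\ge0$, so $sx$ is late and $sx\ne x$. Moreover $x$ and $sx$ lie on different lines, since $sx=u^ax$ with $a>0$ would give $x=u^{2a}x$, and the roles of $x$ and $sx$ are symmetric. The \textbf{tail} of $x$ is $\{u^jx,u^jsx:j\ge1\}$. Similarly, a point $y$ on a left-paired line is \textbf{early} if $u^jy$ is $L$-inert for all $j\le0$. Then $sy$ is early and lies on another line, and the tail of $y$ is $\{u^jy,u^jsy:j\le0\}$. A tail is attached to the rest of the Schreier graph only at two points that are exchanged by $s$. So deleting tails that start far enough out does not disconnect an orbit.

\begin{lemma}\label{lem:splice}
Let $\Omega$ be a full model, and let $X$ be a model with at least two $\Gamma$-orbits isomorphic to $\Omega$. Let $L\ge1$ and let $B\subseteq X$ be finite. There is a full model $\Omega'$, whose underlying set is a subset of $X$ containing $B$ and all points that are not $L$-inert, on which $\Lambda_L$ acts as it does in $X$. The two actions of $u$ agree on $B$.
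\end{lemma}
\begin{proof}
Choose $\omega$ on a left-paired line of $\Omega$, and $h\in\Lambda^0$ acting on $\Omega$ as $(\omega\ u\omega\ u^2\omega)$. Increase $L$ so that $h\in\Lambda_L$. List the orbits of $X$ as $O_1,\dots,O_k$, where $O_1,O_2$ are copies of $\Omega$, with copies $\omega_1,\omega_2$ of $\omega$. For $i<k$ choose a late point $x_i\in O_i$ and an early point $y_i\in O_{i+1}$, with $x_1$ on the line of $\omega_1$ and $y_1$ on the line of $\omega_2$. Take them all far out, so that the pairs $\{x_i,sx_i\}$, the tails and $B$ are disjoint.

Perform surgery by $\prod_i(x_i\ y_i)(sx_i\ sy_i)$. The union of the tails becomes $\Gamma$-invariant. Let $\Omega'$ be its complement. It is transitive, since consecutive orbits have been joined. The new $u$ leaves $O_i$ only for $O_{i+1}$, so it has no finite orbit. The left ends of the lines of $O_1$ and the fixed points of $s$ are untouched. Hence $\Omega'$ is a model on which $\Gamma^0$ is transitive.

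For a line of $\Omega'$ that meets $\supp h$, define its spread to be the distance between its first and last points in $\supp h$. The line through $\omega_1$ contains $\omega_2$, and its first point in $\supp h$ is $\omega_1$. Moving $x_1$ forward increases its spread without bound. The only other line affected is the one through $sx_1$. That line misses $O_1\cap\supp h$, so its spread does not change. We may therefore assume that the spread $m$ of the line through $\omega_1$ is strictly the largest. Then $\supp h\cap u^{-m}\supp h=\{\omega_1\}$, and Lemma \ref{lem:alt} shows that $\Omega'$ is full.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\Omega$ be a full model, let $L\ge1$, and let $H$ be the image of $\Lambda_L$ in $\Sym(\Omega)$.
\begin{enumerate}
\item There is a model $R$ on which $s$ has no fixed point, $\Lambda_L$ acts through $H$, and $H$ has a free orbit.
\item There are arbitrarily large finite sets $\Sigma$ with surjections $\Gamma\to\Alt(\Sigma)$ whose restrictions to $\Lambda_L$ have the same kernel as $\Lambda_L\to H$.
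\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=\Omega\times\{\pm\}$, where $s$ also changes the sign and $u$ preserves it. This is a transitive model on which $s$ has no fixed point. Choose $s$-invariant sets $Z_+$ and $Z_-$, far out, consisting respectively of one late and one early point from each line. Choose a bijection $\beta:Z_+\to Z_-$ that commutes with $s$, and perform surgery by $\prod_{z\in Z_+}(z\ \beta z)$. The points strictly after $Z_-$ and up to $Z_+$ form a finite transitive $\Gamma$-set $\Sigma$. It contains all points that are not $L$-inert, and $\Lambda_L$ acts on it through a faithful action of $H$.

(1) Take $Z_+$ so far out that, on each $u$-cycle of $\Sigma$, the proportion of points that are not $L$-inert is less than $1/|H|$. Then every $u$-cycle of the diagonal action on $\Sigma^{|H|}$ meets the set $Z$ of $L$-inert points of $\Sigma^{|H|}$. By faithfulness, $\Sigma^{|H|}$ has a free $H$-orbit. Adjoin $Z\times\Z$ with $s(z,j)=(sz,j)$ and $u(z,j)=(z,j+1)$, and perform surgery by the involution that exchanges each $z\in Z$ with $(z,0)$. This opens every cycle, and the result is the required $R$.

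(2) Choose $\omega$ on a left-paired line $\ell$ of $\Omega$, and $h\in\Lambda^0$ acting as $(\omega\ u\omega\ u^2\omega)$. Increase $L$ so that $\Lambda_L\cap\Lambda^0$ contains $h$ and an element taking $\omega$ to $s\omega$. Let $x_\pm\in Z_+$ and $y_\pm\in Z_-$ be the points on $\ell\times\{\pm\}$. Then $sx_+\ne x_-$ and $sy_-\ne y_+$, because $s$ moves the late and early points of $\ell$ off $\ell$. Require $\beta x_+=y_-$. Keep $x_+,sx_+,y_-,sy_-$ fixed and move all other points of $Z_\pm$ very far out.

Now $\supp h$ lies in a segment of fixed length $m$, starting at $(\omega,+)$, of an arbitrarily long $u$-cycle. The $\Gamma^0$-orbit of $(\omega,+)$ contains $(\omega,-)$, hence also $(s\omega,-)=s(\omega,+)$, so $\Gamma^0$ is transitive. By Lemma \ref{lem:alt} the image of $\Gamma$ contains $\Alt(\Sigma)$. Moving $x_-$ and $sx_-$ one step changes the sign of the permutation $s$. Exchanging their images under $\beta$ changes the sign of $u$ alone. So we can make both generators even.
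\end{proof}

The next lemma is a form of Zalesskii's regular orbit principle \cite{Z}.

\begin{lemma}\label{lem:regular}
Let $H$ be a finite permutation group, and let $B$ be a finite $H$-invariant set containing at least eight free $H$-orbits. Every representation $\pi$ of $H\Alt(B)$ that is nontrivial on $\Alt(B)$ contains the regular representation of $H$ when restricted to $H$.
\end{lemma}
\begin{proof}
Six free orbits carry disjoint 3-cycles $x_i$, indexed by $H\times\{1,2\}$, that $H$ permutes by left translation. They generate an abelian group $V$. Since $\Alt(B)$ is simple, $\pi(x_ix_j^{-1})\ne1$ for $i\ne j$. So some character $\xi$ of $V$ occurring in $\pi$ is not constant on the $x_i$. Its least frequent value is taken at most $|H|$ times. Every permutation of the $x_i$ is implemented by conjugation in $\Alt(B)$, so we may assume that $\xi(x_{(1,1)})\ne\xi(x_{(h,1)})$ for all $h\ne1$. Then $\xi$ has trivial stabilizer in $H$, and the $H$-translates of a $\xi$-eigenvector are orthogonal.
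\end{proof}

Suppose that $G=N\rtimes_\alpha\langle u\rangle$ is a quotient of $\Gamma$, where $N$ is the image of $\Lambda$, and let $N_0$ be the image of $\Lambda^0$. Let $I_0$ be the kernel of $\C N\to\C[N/N_0]$. An \textbf{invariant trace} is a positive linear functional $\sigma$ on $I_0$ with $\sigma\circ\alpha=\sigma$ and $\sigma(xy)=\sigma(yx)$ for $x\in I_0$, $y\in\C N$.

\begin{proposition}\label{prop:group}
For continuum many $\gamma>0$ there is a quotient $G=N\rtimes_\alpha\Z$ of $\Gamma$, with $N$ locally finite and $[N:N_0]=2$, and an involution $g\in N_0$, such that:
\begin{enumerate}
\item Every nonzero ideal of $\C N$ contains $I_0$.
\item Given a finite subgroup $H\le N$, a finite 2-group $K$ and $M\ge1$, there is a copy of $K$ in $N$ such that $H,K,\alpha(K),\dots,\alpha^{M-1}(K)$ generate their direct product. Moreover $gy$ is conjugate in $N$ to $y$ for every $y\neq1$ in $S=K\times\dots\times\alpha^{M-1}(K)$.
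\item Every invariant trace satisfies $\gamma\,\sigma(s_1-s_0)\le\sigma(1-g)$, and there is an invariant trace $\tau$ with $\tau(s_1-s_0)=1$ and $\tau(1-g)=\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct full models $\Omega_n$, of flux $c_n>0$, and integers $L_1<L_2<\cdots$. Write $H_n$ for the image of $\Lambda_{L_n}$ in $\Sym(\Omega_n)$. Start with Example \ref{ex:base}, an element $g\in\Lambda^0$ acting on it as a double transposition, and $L_1$ such that $g\in\Lambda_{L_1}$.

Given $\Omega_n$ and $L_n$, take $R_n$ from Lemma \ref{lem:close}(1). Let $r_n$ be the number of its points that are not $L_n$-inert, and choose an integer $k_n\ge2^nr_n$. Let $Y_n$ be the disjoint union of $R_n$ and $k_n$ copies of $\Omega_n$. Let $K_n$ be a Sylow 2-subgroup of $\Sym(2^n)$, put $M_n=n+2$, and let $W_n=K_n^{\Z/M_n}$. Let $s$ act trivially on $W_n$, and let $u$ move coordinate $i$ to coordinate $i+1$. Put
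\[
X_n=Y_n\times W_n,\qquad B_n=\bigcup_{0\le i<M_n}u^iD_n\times W_n,
\]
where $D_n$ is the set of points of $Y_n$ that are not $(L_n+M_n)$-inert. Each of these sets $u^iD_n$ is $\Lambda_{L_n}$-invariant and contains all points that are not $L_n$-inert. The constant elements of $W_n$ give orbits of the model $X_n$ that are isomorphic to $\Omega_n$. Apply Lemma \ref{lem:splice} to $X_n$, $L_n$ and $B_n$ to obtain $\Omega_{n+1}$. Since $R_n$ has flux zero, $c_{n+1}=|W_n|k_nc_n$.

The group $\Lambda_{L_n}$ acts on $\Omega_{n+1}$ through $H_n$, with free orbits. So $H_n\le H_{n+1}$ for any choice of $L_{n+1}>L_n$. The union $N=\bigcup H_n$ is the quotient of $\Lambda$ by the elements that act trivially on all but finitely many $\Omega_n$. These form a normal subgroup of $\Gamma$, and $G$ is the quotient.

Each of the next three paragraphs uses, for each $n$, finitely many elements of the image of $\Lambda$ in $\Sym(\Omega_{n+1})$. They depend only on choices already made. We choose $L_{n+1}$ so large that $\Lambda_{L_{n+1}}$ contains words representing them, together with the conjugates of those words by $u^i$ for $0\le i<M_n$. The computations then hold in $N$.

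\emph{Ideals.} The set $B_n$ contains at least $|W_n|\ge8$ free $H_n$-orbits. By Lemma \ref{lem:regular}, a nonzero element of $\C H_n$ is nonzero in every irreducible representation of $H_n\Alt(B_n)$ that is nontrivial on $\Alt(B_n)$. So the ideal it generates contains $1-h$ for all $h\in\Alt(B_n)$. As $|W_n|$ is even, $H_n\cap N_0\le\Alt(B_n)$. Letting $n\to\infty$ gives (1).

\emph{Commuting subgroups.} Let $K_n$ act on $D_n\times W_n$ by left multiplication in coordinate $0$ of $W_n$, and trivially elsewhere. These permutations are even. For $0\le i<M_n$, the group $u^iK_nu^{-i}$ acts in the same way on $u^iD_n\times W_n$, in coordinate $i$. These groups and $H_n$ generate their direct product. Let $y\ne1$ lie in the product of the $u^iK_nu^{-i}$. Its order $o$ is even. On $\supp g$, all cycles of both $y$ and $gy$ have length $o$, and off $\supp g$ the two permutations agree. So they are conjugate in $\Alt(\Omega_{n+1})$. Every finite 2-group embeds in $K_n$ for large $n$, which gives (2).

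\emph{An inequality for traces.} Let $m$ be the size of the support of $g$ in $\Omega_{n+1}$, and let $c=c_{n+1}$. Since $c\neq0$, each $s_i$ has infinitely many fixed points. Let $v$ be a product of $c$ disjointly supported $\Alt(\Omega_{n+1})$-conjugates of $g$, all supported on fixed points of $s_m$. Both $s_m-s_0$ and $s_m-s_mv$ have trace $mc$. So the involutions $s_0$ and $s_mv$ agree off a finite invariant set, on which they have equally many fixed points. Hence $s_mv=ws_0w^{-1}$ for a finitely supported $w$, which we can make even using two common fixed points. An invariant trace $\sigma$ vanishes on $s_0-ws_0w^{-1}=s_0w^{-1}(w-1)-(w-1)s_0w^{-1}$. Commuting involutions satisfy $1-ab\le(1-a)+(1-b)$. Therefore
\begin{equation}\label{eq:ineq}
m\,\sigma(s_1-s_0)=\sigma(s_m-s_0)=\sigma(s_m(1-v))\le\sigma(1-v)\le c\,\sigma(1-g).
\end{equation}

We now construct $\tau$. An element $x\in I_0\cap\C H_n$ annihilates all $L_n$-inert points, so $\tau_n(x)=\Tr_{\Omega_n}(x)/c_n$ is defined, and
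\[
\tau_{n+1}(x)-\tau_n(x)=\frac{\Tr_{R_n}(x)}{k_nc_n},\qquad\Big|\frac{\Tr_{R_n}(x)}{k_nc_n}\Big|\le2^{-n}\|x\|.
\]
Thus $\tau=\lim\tau_n$ exists on $I_0$. It is an invariant trace with $\tau(s_1-s_0)=1$. Put $\gamma=\tau(1-g)$. In \eqref{eq:ineq} we have $m/c=\tau_{n+1}(1-g)\to\gamma$, which gives (3).

Finally, $\gamma=\tau_1(1-g)+\sum_n\delta_n$, where $\delta_n=\Tr_{R_n}(1-g)/(k_nc_n)>0$. At stage $n$, fix $k\ge2^nr_n$ so large that $k_n=k$ would give $\delta_n\le\delta_{n-1}/4$ (with $\delta_0=1$), and allow the two choices $k_n\in\{k,2k\}$. Suppose two constructions first differ at this choice, with values $\delta_n=\delta$ and $\delta_n=\delta/2$. Then $\sum_{j\ge n}\delta_j$ is at least $\delta$ in the first and at most $2\delta/3$ in the second. So continuum many values of $\gamma$ occur.
\end{proof}

Fix $G$ and $g$ as in Proposition \ref{prop:group}. Put $E=C^*(G)$ and $p=(1-g)/2$. Let $I$ be the closure of $I_0$ in the AF-algebra $C^*(N)$, and let $J=I\rtimes_\alpha\Z$. Then
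\[
E/J=C^*(\Z/2\times\Z)=C(\T)\oplus C(\T).
\]
Write $\mathbb E:E\to C^*(N)$ for the canonical faithful expectation and $\tr$ for the canonical trace on $E$.

Property (2) provides Rokhlin towers. Take $K=K'\times\Z/2$. The group algebra of the $\Z/2$-factors of $S$ is the algebra of functions of $M$ consecutive coordinates of the Bernoulli shift on $\{\pm1\}^\Z$, and $\tr$ is integration against the uniform product measure. In Rokhlin's lemma the base can be taken clopen, by approximating it and removing overlaps. So, given $m$ and $\ve>0$, for large $M$ this algebra contains a projection $f$ such that
\begin{equation}\label{eq:tower}
f,\alpha(f),\dots,\alpha^{m-1}(f)\in\C S\text{ are orthogonal},\qquad m\tr(f)>1-\ve.
\end{equation}

\begin{lemma}\label{lem:sqd}
Every nonzero $a\in E_+$ Cuntz dominates a nonzero projection in $\C N$. Every nonzero ideal of $E$ contains $J$, so $J$ is simple. The algebra $E$ is strongly quasidiagonal.
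\end{lemma}
\begin{proof}
We use the usual cutting argument for outer actions \cite{K}. Assume $\|\mathbb E(a)\|=1$. Choose a finite subgroup $H\le N$ and a self-adjoint $b=\sum_{|j|<m}b_ju^j$, with $b_j\in\C H$ and $\|a-b\|<\frac14$. The spectral projection $q_0$ of $b_0$ for $(\frac34,\infty)$ is nonzero. Take $f\ne0$ as in \eqref{eq:tower} for this $H$ and $m$. Then $fbf=b_0f$, and $q=q_0f$ is a nonzero projection in $\C H\otimes\C S$. We have $qaq\ge\frac12q$, so $q\precsim a$. The statement about ideals now follows from Proposition \ref{prop:group}(1).

A representation of $E$ that is not faithful therefore has commutative range, and is quasidiagonal. The corner $pEp$ is infinite dimensional, because it contains $p\C S\cong\C S$ whenever $g\in H$. So $J$ cannot act by compact operators in a faithful representation, and such a representation has no nonzero compact operator in its range. It is quasidiagonal, because C*-algebras of elementary amenable groups are quasidiagonal \cite{ORS}.
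\end{proof}

\begin{lemma}\label{lem:Z}
The corner $pJp$ is $\mathcal Z$-stable, and $\dr J\le1$.
\end{lemma}
\begin{proof}
The algebra $pJp=pEp$ is simple, separable, unital, nuclear and infinite dimensional. By Hirshberg and Orovitz \cite[Theorem 4.1]{HO}, it is $\mathcal Z$-stable if the following holds. For every $k$ and every nonzero $a\in(pEp)_+$, there are cpc order zero maps $\phi':M_k\to pEp$ with $p-\phi'(1)\precsim a$ that commute arbitrarily well with any given finite set. We build these maps by averaging along a tower.

Take a nonzero projection $q\in\C N$ with $q\precsim a$. By Proposition \ref{prop:group}(1), there are a finite subgroup $H\le N$ containing $s$ and $g$, and an integer $l$, such that $q\in\C H$ and $[p]\le l[q]$ in $K_0(\C H)$. Let $0<\ve<1/(3l)$. If $K'$ is a large power of the dihedral group of order 8, then all but an arbitrarily small part of the trace of $\C K'$ is carried by large matrix blocks. So there is a $*$-homomorphism $\theta:M_k\to\C K'$ with $\tr(\theta(1))>1-\ve$.

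Choose $m$ and $\lambda_0,\dots,\lambda_{m-1}\in[0,1]$ with $\lambda_0=\lambda_{m-1}=0$ and $|\lambda_i-\lambda_{i+1}|\le\ve$, such that at least $(1-\ve)m$ of the $\lambda_i$ equal 1. With $f$ as in \eqref{eq:tower}, define
\[
\phi(x)=\sum_{i=0}^{m-1}\lambda_i\alpha^i(f\theta(x)),\qquad r=1-\sum_{\lambda_i=1}\alpha^i(f\theta(1)).
\]
Then $\phi$ is cpc order zero, its range commutes with $H$, and $\|[u,\phi(x)]\|\le\ve\|x\|$. Since $s$ and $u$ generate $E$, the order zero map $\phi'=p\phi$ is as central as we like when $\ve$ is small. Also $r\in\C S$ is a projection with $p-\phi'(1)\le pr$ and $\tr(r)\le3\ve$.

Take a finite subgroup of $N$ that contains $H$, $S$ and elements conjugating $y$ to $gy$ for all $y\in S\setminus\{1\}$. Each character $\chi$ of this subgroup has $\chi(py)=0$ for these $y$. Hence
\[
\chi(pr)=\tr(r)\chi(p)\le3\ve l\,\chi(q)\le\chi(q).
\]
So $pr\precsim q\precsim a$, and $pJp$ is $\mathcal Z$-stable.

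The algebra $pJp$ is finite. It satisfies the UCT, being stably isomorphic to $I\rtimes\Z$. Faithful traces on separable nuclear UCT algebras are quasidiagonal \cite[Theorem A]{TWW}. A finite, simple, separable, unital, nuclear, $\mathcal Z$-stable C*-algebra whose traces are all quasidiagonal has decomposition rank at most 1 \cite[Theorem B]{CETWW}. Decomposition rank is invariant under stable isomorphism \cite{KW}, so $\dr J\le1$.
\end{proof}

Let $\tau$ be as in Proposition \ref{prop:group}(3). For each projection $P\in I_0$ it extends to a bounded trace on $PC^*(N)P$. By invariance, $\tau\circ\mathbb E$ is a bounded trace on $PEP$. Such projections form an approximate unit of $J$, so $\tau$ extends to a densely finite lower semicontinuous trace on $J$. Conversely, every such trace on $J$ restricts to an invariant trace on $I_0$, because $I_0$ lies in the Pedersen ideal.

\begin{lemma}\label{lem:infdr}
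The algebra $E$ does not have $(d,1-t)$-comparison for any $d$.
\end{lemma}
\begin{proof}
Put $e_i=(1-s_i)/2$ and $x=e_0ue_0+1-e_0$. Then
\[
a=1-x^*x=e_0(e_0-e_{-1})e_0\qquad\text{and}\qquad b=1-xx^*=e_0(e_0-e_1)e_0
\]
lie in $I_0$. Invariance gives $\tau(a)=\tau((e_1-e_0)e_1)$, so
\[
\tau(b)-\tau(a)=\tau\big(e_0(e_0-e_1)+(e_0-e_1)e_1\big)=\tau(e_0-e_1)=\tfrac12.
\]
We finish as in \cite[Lemma 2.13]{E26}. Suppose $z_{i,m}$ are as in Definition \ref{def:comp}. Choose a projection $P\in I_0$ with $Pa=a$ and $Pb=b$. Then $z_{i,m}(1-P)\to0$ and $(1-P)z_{i,m}\to0$, so we may replace $z_{i,m}$ by $Pz_{i,m}P$. Applying the bounded trace $\tau\circ\mathbb E$ on $PEP$ gives $\tau(a)=\tau(b)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be one of the two-generated groups of Proposition \ref{prop:group}. Then
\begin{enumerate}
\item $\dimnuc C^*(G)=1$;
\item $C^*(G)$ is strongly quasidiagonal, and all of its proper quotients are commutative;
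\item $C^*(G)$ fails $(d,1-t)$-comparison for every $d$, so $\dr C^*(G)=\infty$;
\item $C^*(G)$ has stable rank 2.
\end{enumerate}
These C*-algebras fall into continuum many stable isomorphism classes.
\end{theorem}
\begin{proof}
Lemma \ref{lem:Z} and Proposition \ref{prop:ext} give $\dimnuc E\le1$, and the quotient $C(\T)$ gives equality. Items (2) and (3) are Lemmas \ref{lem:sqd} and \ref{lem:infdr}. A crossed product by $\Z$ raises stable rank by at most one \cite[Theorem 7.1]{R}, and (3) excludes stable rank 1. This proves (4).

For projections $q,q_0,q_1\in J\otimes\mathcal K$ with $q\ne0$, consider
\[
\sup\{\sigma(q_0)-\sigma(q_1):\sigma(q)=1\},
\]
where $\sigma$ ranges over the densely finite lower semicontinuous traces. These suprema form a countable set. It depends only on $E\otimes\mathcal K$, whose smallest nonzero ideal is $J\otimes\mathcal K$. Let $P$ be the unit of $I_0\cap\C H_1$, and take $q=p$ and $q_i=Pe_i$. Then $q_0-q_1=(s_1-s_0)/2$, so the supremum is $1/\gamma$ by Proposition \ref{prop:group}(3). Each stable isomorphism class therefore accounts for only countably many values of $\gamma$.
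\end{proof}

The groups of Theorem \ref{thm:main} have only abelian finite quotients. We now replace them by residually finite extensions.

\begin{corollary}\label{cor:main}
There are continuum many two-generated, residually finite, (locally finite)-by-$\Z$ groups $\tilde G$, with pairwise not stably isomorphic C*-algebras, such that $C^*(\tilde G)$ is strongly quasidiagonal and has nuclear dimension 1, stable rank 2 and infinite decomposition rank. Every nonzero quotient of $C^*(\tilde G)$ has a faithful tracial state.
\end{corollary}
\begin{proof}
Keep $G$, $L_n$ and $H_n$ as above. Call a unitary representation $\rho$ of $\Gamma$ \emph{$n$-admissible} if $\rho|_{\Lambda_{L_n}}$ factors through $H_n$ and $\rho(g)\ne1$. This condition gets stronger as $n$ grows. If $\rho_n$ is $n$-admissible for each $n$, then any norm ultraproduct of the $\rho_n$ defines a $*$-homomorphism on $E$ that does not kill the projection $p$. It is injective by Lemma \ref{lem:sqd}. Writing $\lambda_G$ for the regular representation, we get
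\begin{equation}\label{eq:strong}
\|\rho_n(x)\|\to\|\lambda_G(x)\|\qquad\text{for every matrix $x$ over }\C\Gamma.
\end{equation}

By Lemma \ref{lem:close}(2), $\Gamma$ has pairwise non-isomorphic nonabelian finite simple quotients $Q_n$ whose regular representations are $n$-admissible. For a subsequence $n_1<n_2<\cdots$, let $\tilde G_k$ be the image of $\Gamma$ in $\prod_{i>k}Q_{n_i}$. Put $\tilde G=\tilde G_0$ and $P_k=\prod_{i\le k}Q_{n_i}$. The group $\tilde G$ is residually finite and maps onto each $P_k$.

By admissibility and \eqref{eq:strong}, an element of $\Gamma$ is trivial in $G$ exactly when it is trivial in all but finitely many $Q_{n_i}$. So $\tilde G$ maps onto $G$, with kernel contained in $\bigoplus_iQ_{n_i}$. The kernel meets each $P_k$ in a normal subgroup, so it is the direct sum of some of the factors. It contains all of them, since no $Q_n$ is a quotient of $G$. Thus $\tilde G$ is (locally finite)-by-$\Z$, and $\tilde G=P_k\times\tilde G_k$ for every $k$.

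We now choose the subsequence. Let $\mathcal F_k\subseteq\C\Gamma$ be increasing finite sets with $\ell^1$-dense union. Given $n_1,\dots,n_k$, take $n_{k+1}$ so large that every $n_{k+1}$-admissible $\rho$ has these two properties:
\begin{enumerate}
\item[(a)] $\|(\pi\otimes\rho)(x)\|$ is within $1/k$ of $\|(\pi\otimes\lambda_G)(x)\|$, for all $x\in\mathcal F_k$ and all irreducible representations $\pi$ of $P_k$.
\item[(b)] The diagonal image of $\mathcal F_k$ in $A_\rho=\C P_k\otimes C^*(\rho(\Gamma))$ has a 2-colored approximation, as in the definition of nuclear dimension, with error less than $1/k$.
\end{enumerate}
Property (a) can be arranged by \eqref{eq:strong}. Suppose (b) failed for an $n$-admissible $\rho_n$ for every $n$. By \eqref{eq:strong}, $A=\C P_k\otimes E$ embeds in $\prod A_{\rho_n}/\bigoplus A_{\rho_n}$. Since $\dimnuc A=1$, the image of $\mathcal F_k$ in $A$ has the required approximation. Its two order zero maps lift to order zero maps into $A_{\rho_n}$, by projectivity of cones over finite dimensional algebras. Each matrix component $A\to M_r$ of its downward map corresponds to a positive functional on $M_r(A)$. By \eqref{eq:strong} and Hahn--Banach separation, on any finite subset of $M_r(\C P_k\otimes\C\Gamma)$ this functional is a limit of positive functionals on $M_r(A_{\rho_n})$. These give downward cp maps on $A_{\rho_n}$, which are contractive after rescaling by factors tending to 1. So (b) holds for $\rho_n$ when $n$ is large, a contradiction.

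The regular representation of $\tilde G_k$ is $n_{k+1}$-admissible, and $C^*(\tilde G)=\C P_k\otimes C^*(\tilde G_k)$. So (b) gives $\dimnuc C^*(\tilde G)\le1$. Since $E$ is a quotient, the nuclear dimension is 1 and $(d,1-t)$-comparison fails for all $d$. The decomposition rank and stable rank follow as in Theorem \ref{thm:main}.

Let $\rho$ be an irreducible representation of $\tilde G$, and let $C$ be the C*-algebra it generates. Write $\rho=\pi_k\otimes\rho_k$ on $P_k\times\tilde G_k$. If only finitely many factors $Q_{n_i}$ act nontrivially, then some $\rho_k$ factors through $G$. In that case $\rho$ is quasidiagonal, and $C$ is a matrix algebra over $E$ or over $\C$.

Otherwise each $\rho_k$ has a nontrivial irreducible representation of some $Q_{n_i}$ as a tensor factor, in which $g$ is not scalar. So $\rho_k$ is $n_{k+1}$-admissible, and (a) gives
\begin{equation}\label{eq:norm}
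\|\rho(x)\|=\lim_k\|(\pi_k\otimes\lambda_G)(x)\|\qquad(x\in\C\Gamma).
\end{equation}
Every irreducible representation of $C$ gives the same $\pi_k$, hence the same norm, so $C$ is simple. By \eqref{eq:norm}, $C$ embeds in $\prod_k M_{\dim\pi_k}(E)/\bigoplus_k M_{\dim\pi_k}(E)$. As $C$ is nuclear, the embedding has a completely positive contractive lift, so quasidiagonality of $E$ passes to $C$. Being simple, unital and infinite dimensional, $C$ contains no nonzero compact operator. Thus $\rho$ is quasidiagonal, and $C^*(\tilde G)$ is strongly quasidiagonal.

In both cases $C$ has a faithful tracial state, since unital quasidiagonal C*-algebras have tracial states. Every proper ideal of a separable C*-algebra is a countable intersection of primitive ideals, so every nonzero quotient of $C^*(\tilde G)$ has one too. Finally, the non-simple primitive quotients of $C^*(\tilde G)$ are matrix algebras over $E$, and $E$ is one of them. So the stable isomorphism class of $C^*(\tilde G)$ determines that of $E$, and Theorem \ref{thm:main} gives continuum many classes.
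\end{proof}

Allowing more generators, we obtain every positive finite value of the nuclear dimension.

\begin{corollary}\label{cor:alld}
Let $G$ be as in Theorem \ref{thm:main} and let $1\le d<\infty$. Then $C^*(G\times\Z^{d-1})$ is strongly quasidiagonal, and has nuclear dimension $d$ and infinite decomposition rank.
\end{corollary}
\begin{proof}
Assume $d\ge2$. The algebra $E\otimes C(\T^{d-1})$ has $E$ and $C(\T^d)$ as quotients, and its irreducible representations factor through $E$. So only the upper bound on the nuclear dimension needs proof. By classification, a finite, simple, separable, unital, non-elementary UCT algebra of finite nuclear dimension is approximately subhomogeneous (see \cite[Section 6]{TWW}). This applies to $pJp$. Since $\mathcal Z$-stable approximately subhomogeneous algebras have decomposition rank at most 2 \cite{ENST}, we get $\dr(J\otimes C(\T^{d-1}))\le2\le d$. Now apply Proposition \ref{prop:ext} with $Y=\T^d\sqcup\T^d$.
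\end{proof}

\end{document}
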